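\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\Pr{\mathop{\mathbf{Pr}}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\Tcons}{T_{\mathrm{cons}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\bar P}
\newcommand{\Kh}{\hat K}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\diag}{\operatorname{diag}}

\title{Consensus Time Dichotomy of Voting Processes\\ on Sparse Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider synchronous voting processes, such as the \emph{Best-of-two} and the
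\emph{Best-of-three}, on graphs with community structure. Averaging over communities
gives a finite-dimensional dynamical system. On a sparse graph the error of this
approximation far exceeds the random fluctuations that break symmetry. For this reason,
worst-case bounds on the consensus time have required degrees of order $\sqrt n$, even
for two opinions and one community.

We obtain two results for any fixed numbers of opinions and communities. They hold on
all graphs that are spectrally close to a block model, including graphs of large constant
degree and stochastic block models of degree $C\log n$. First, we classify the
Best-of-three on block models with an invertible connectivity matrix. The dynamical system
has finitely many periodic points. If all non-consensus ones are unstable, consensus is
reached in $O(\log n)$ steps from \emph{every} initial configuration. If one of them is a
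sink, the worst-case consensus time is $\exp(\Omega(n))$. On $G(2n,p,q)$ the threshold is
$q/p=1/7$ for every number of opinions. Second, we prove the general principle behind
this classification: every sampling rule that partly forgets the current opinion leaves
every unstable interior periodic orbit within $O(\log n)$ steps. Neither monotonicity nor
positive transition probabilities are needed. The main tool is a gradient estimate proved
with complex Brownian motion.
\end{abstract}

\section{Introduction}
In a \emph{voting process}, each vertex of an $n$-vertex graph holds one of $k$ opinions.
At every step, all vertices sample a few random neighbors and revise their opinions by a
common rule. Such processes are among the simplest protocols for distributed consensus.
The basic problem is to determine the \emph{consensus time} $\Tcons(x)$, the first time at
which all vertices agree when the process starts from the configuration $x$.

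\subsection{Previous work}
In the \emph{Best-of-two} (2-Choices), a vertex samples two neighbors with replacement and
adopts their opinion if they agree. In \emph{$h$-Majority}, it adopts a most frequent opinion
among $h$ samples, breaking ties uniformly. The \emph{Best-of-three} is the case $h=3$.
On complete graphs these processes are well understood, from the $O(\log n)$ bound of Doerr
et al.~\cite{DGMSS11} for two opinions to nearly tight bounds for many
opinions~\cite{GL18,SS25,DRSSV26}.

On expanders, Cooper et al.~\cite{CER14,CERRS15,CRRS17} proved fast consensus when one
opinion starts with a sufficient lead. For bounded degree, this lead is linear in $n$.
Shimizu and Shiraga~\cite{SS20} removed the lead for two opinions when the nontrivial
eigenvalues are $O(n^{-1/4})$. For random graphs this means degree $\Omega(\sqrt n)$.

Communities can prevent consensus~\cite{CNS19}. Our starting point is the paper of Shimizu
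and Shiraga~\cite{SS19} on two opinions in the two-community stochastic block model
$G(2n,p,q)$. They found a phase transition at $q/p=1/7$ for the Best-of-three and at
$q/p=\sqrt5-2$ for the Best-of-two. Above the threshold, their upper bound requires either a
linear initial bias or constant $p$. They left two problems open: the worst-case consensus time
on sparse graphs, and the behavior with more communities and more opinions, for which even the
convergence of the limiting dynamical system was unknown.

\subsection{Our results}
Let $\Delta\subset\R^k$ be the probability simplex, and identify opinion $\sigma$ with the
basis vector $e_\sigma$. Let $P$ be the transition matrix of the simple random walk on the
graph. For a configuration $x\in\Omega:=\{e_1,\dots,e_k\}^V$, the vector $(Px)_v\in\Delta$ is
the distribution of opinions among the neighbors of $v$.

\begin{definition}[Voting process]
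A \emph{rule} is a polynomial map $F:\Delta\times\Delta\to\Delta$ that is affine in its first
argument. In the associated process $(X^t)_{t\ge0}$, given $X^t=x$, the opinions $X^{t+1}_v$
are independent with laws $F(x_v,(Px)_v)$.
\end{definition}

Any update based on the current opinion and a fixed number of samples has this form.
The Best-of-three and the Best-of-two are given by
\[
F_\sigma(\xi,y)=y_\sigma(1+y_\sigma-\|y\|^2)
\qquad\text{and}\qquad
F_\sigma(\xi,y)=\xi_\sigma(1-\|y\|^2)+y_\sigma^2 .
\]

\begin{definition}[Block expander]
Let $M$ be an $m\times m$ stochastic matrix, $D\ge1$ and $\lambda>0$. Consider a graph on
$V=V_1\sqcup\dots\sqcup V_m$. For $u\in V_j$ and $v\in V_i$, put
$\pi_j(u)=\deg(u)/\sum_{w\in V_j}\deg(w)$ and $\Pb(v,u)=M_{ij}\pi_j(u)$. The graph is an
\emph{$(M,D,\lambda)$-block expander} if $|V_i|\ge n/D$ for all $i$, any two degrees have ratio
at most $D$, and $\|P-\Pb\|\le\lambda$ in the operator norm of $\ell^2(V)$.
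\end{definition}

For $m=1$ these are the usual expanders with comparable degrees. If communities are joined,
internally and pairwise, by good (bi)regular expanders of degrees $dM_{ij}$, then
$\lambda=O(d^{-1/2})$. Stochastic block models of degree at least $C(\lambda)\log n$ are
further examples (Lemma~\ref{lem:sbm}). In all our theorems, $\lambda$ is a constant
independent of $n$, and $n$ is sufficiently large.

The \emph{profile} of $x$ is $\alpha(x)\in\Delta^m$, where
$\alpha_i(x)=\sum_{v\in V_i}\pi_i(v)x_v$. We use the norm $|a|=\max_i\|a_i\|_1$ on profiles.
As in~\cite{SS19}, the \emph{induced dynamical system} is
\[
H:\Delta^m\to\Delta^m,\qquad H_i(a)=F\bigl(a_i,(Ma)_i\bigr).
\]
Jacobians act on the tangent space of $\Delta^m$. A point of period $\ell$ is a \emph{sink} if
the Jacobian of $H^\ell$ at this point has spectral radius less than $1$. It is \emph{unstable}
if the spectral radius exceeds $1$. The \emph{consensus points} are $(e_\sigma,\dots,e_\sigma)$.
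Recall that $M$ is \emph{primitive} if some power of it is positive, and \emph{reversible} if
$w_iM_{ij}=w_jM_{ji}$ for some positive weights $w_i$.

\paragraph*{Result I: phase transition on all block models.}
\begin{theorem}[Dichotomy for the Best-of-three]\label{thm:bo3}
Fix $k\ge2$, $D\geq 1$ and a primitive, reversible, invertible matrix $M$. The induced system of
the Best-of-three has finitely many periodic points, all of period one or two. There are
$\lambda,C,c>0$ such that the following holds on every $(M,D,\lambda)$-block expander.
\begin{enumerate}[label=(\roman*)]
\item If every non-consensus periodic point is unstable, then
$\Pr[\Tcons(x)\le C\log n]\ge1-1/n$ for every $x\in\Omega$.
\item If some non-consensus periodic point is a sink, then
$\Pr[\Tcons(x)\ge e^{cn}]\ge1-e^{-cn}$ for some $x\in\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dichotomy for the Best-of-two]\label{thm:bo2}
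The conclusions of Theorem~\ref{thm:bo3} hold for the Best-of-two with $k=2$ and every
primitive reversible $M$ with positive eigenvalues.
\end{theorem}

Only the critical case, where the smallest spectral radius is exactly $1$, is left undecided.
For assortative models it is exceptional: in the natural one-parameter families it occurs at
finitely many values (Proposition~\ref{prop:generic}). The order $\log n$ in (i) is optimal
(Section~\ref{sec:derive}). In the model of~\cite{SS19}, with two communities of size $n$ and
edge probabilities $p$ inside and $q$ across, the criterion is explicit.

\begin{corollary}\label{cor:two}
Fix $k\ge2$ and $r=q/p\in(0,1]$, and let $p\ge C\log n/n$ for a large $C=C(k,r)$. With
probability $1-o(1)$, the graph $G(2n,p,q)$ has the following property. The Best-of-three with
$k$ opinions satisfies the conclusion of Theorem~\ref{thm:bo3}(i) if $r>1/7$, and that of
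Theorem~\ref{thm:bo3}(ii) if $r<1/7$. The same holds for the Best-of-two with $k=2$ and
threshold $\sqrt5-2$.
\end{corollary}

\paragraph*{Result II: worst-case analysis of general rules.}
Call $F$ \emph{forgetful} if there is $\rho<1$ such that $F(e_\sigma,y)$ and $F(e_\tau,y)$ are
at total variation distance at most $\rho$ for all $\sigma,\tau,y$. This covers every rule that
ignores the current opinion, and every sampling rule that adopts the opinion of a unanimous
sample with positive probability.

\begin{theorem}[Escape from unstable orbits]\label{thm:escape}
Fix a forgetful rule, $M$ and $D$. Let $(a^t)_{t\ge0}$ be an unstable periodic orbit of $H$ all
of whose entries are positive. There are $\eta,\lambda,C,c>0$ such that, on every
$(M,D,\lambda)$-block expander, from every initial configuration and for $C\log n\le T\le n$,
\[
\Pr\bigl[\,|\alpha(X^t)-a^t|\le\eta\ \text{ for all }t\le T\,\bigr]\le e^{-cT}.
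\]
\end{theorem}

Call $F$ \emph{majority-type} if there are $c,h,C>0$ and $\beta_1,\beta_2\ge0$ with
$\beta_1+\beta_2<1$ such that
\begin{equation}\label{eq:majtype}
c\,y_\sigma^h\le F_\sigma(\xi,y)\le\beta_1\xi_\sigma+\beta_2y_\sigma+Cy_\sigma^2
\qquad\text{for all }\sigma,\xi,y.
\end{equation}
Call $H$ \emph{gradient-like} if it has finitely many periodic points and some continuous
$\cE:\Delta^m\to\R$ satisfies $\cE(H(a))\le\cE(a)$, with strict inequality unless $a$ is periodic.

\begin{theorem}[General dichotomy]\label{thm:general}
Fix a majority-type rule, a primitive $M$, and $D$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $H$ is gradient-like and that each periodic point is a sink or is unstable.
For every $\delta>0$ there are $\lambda,C,c>0$ such that the following holds with probability at
least $1-1/n$, on every $(M,D,\lambda)$-block expander and from every $x$. Either
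$\Tcons(x)\le C\log n$, or $\alpha(X^t)$ stays within $\delta$ of the orbit of a single
non-consensus sink for all $C\log n\le t\le e^{cn}$.
\item If $H$ has a non-consensus sink, then the conclusion of Theorem~\ref{thm:bo3}(ii) holds
for some $\lambda,c>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exp}
Fix $k$, $D$ and $h\ge3$. There is $\lambda>0$ such that the Best-of-two and $h$-Majority with
$k$ opinions reach consensus in $O(\log n)$ steps with probability $1-1/n$, from every
configuration, on every graph with degree ratio at most $D$ whose nontrivial random-walk
eigenvalues lie in $[-\lambda,\lambda]$.
\end{corollary}

\subsection{Strategy}
\paragraph*{Known techniques and our technical contribution.}
One step of the process has the form
\[
\alpha(X^{t+1})=H(\alpha(X^t))+\psi(X^t)+\text{noise}.
\]
The noise has order $n^{-1/2}$. The error $\psi$ depends on the entire configuration, and on a
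graph of bounded degree it can have constant order. The analyses in~\cite{SS19,SS20} require
$\psi=O(n^{-1/2})$, since a larger error could cancel the drift away from a saddle. For general
rules there is no monotonicity to fall back on. Nor does coupling help directly, because a single
disagreement spreads supercritically.

We bound the \emph{fluctuations} of $\psi(X^t)$ instead of its size. We show that they are at most
$O(\lambda)$ times the accumulated fluctuations of the profile. Thus the error may displace the
saddle, but it cannot act as a feedback that stabilizes it.

\paragraph*{High-level proof sketch.}
We add to the process a small correction that cancels the dependence of each neighborhood on the
profile. In the corrected process, neighborhoods depend on the configuration essentially through
$P-\Pb$, which is small in $\ell^2$. We show that its transition operator does not increase a
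suitable seminorm on functions. Comparing the two processes step by step then bounds the
fluctuations of $\psi$. Next we condition the process to stay near the orbit. If this event is
not exponentially unlikely, the conditioning costs little entropy, so the variance in the unstable
directions still grows geometrically. This is impossible after $O(\log n)$ steps.

For the Best-of-three we also need the global behavior of $H$. We observe that its update map is
the gradient of a convex function for every $k$, and that its fixed-point equations have a bounded
set of complex solutions.

\subsection{Related work}
That noise makes a process avoid unstable equilibria goes back to Pemantle~\cite{Pem90}.
Schoenebeck and Yu~\cite{SY20} proved logarithmic escape times, and convergence for gradient-like
systems, for chains in a space of fixed dimension. Blanca, Gheissari and Zhang~\cite{BGZ25}
analyze saddles of mean-field Potts dynamics. In these works the error term is negligible, whereas
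here it is the main obstacle.

Concentration for Markov chains is often derived from a contractive coupling~\cite{BBL19}. Our
substitute is a gradient estimate in the spirit of Bakry and \'Emery~\cite{BE85}. It uses norms
of Bargmann--Fock type and an It\^o comparison argument of the kind used by Hajek~\cite{Haj85}.
Our Lyapunov functions are of the types used for neural networks by Marcus and
Westervelt~\cite{MW89} and in the concave--convex procedure~\cite{YR03}.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:conc} and~\ref{sec:induced} state the
technical theorem and the auxiliary results, and Section~\ref{sec:derive} derives the dichotomies
from them and from Theorem~\ref{thm:escape}. Section~\ref{sec:tech} proves the technical theorem,
and Section~\ref{sec:escape} proves Theorem~\ref{thm:escape}. Sections~\ref{sec:dyn}
and~\ref{sec:specific} prove the auxiliary results and the corollaries.

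\section{Voting processes on block expanders}\label{sec:prelim}
Constants $C,c>0$ may change from line to line. They depend only on $F,M,D$ and the orbit under
consideration, and never on the small parameters $\lambda,\eta,\eps,\gamma$ unless this is stated.
The terms $e^{-\Omega(n)}$ and the lower bound on $n$ may depend on all parameters.

We write $\|\cdot\|$ for Euclidean and operator norms. The maps $P,\Pb,\alpha$ extend linearly to
$(\C^k)^V$. We fix a polynomial extension of $F$ to $\C^k\times\C^k$ that is affine in the first
argument. The identity $\sum_\sigma F_\sigma=1$ persists whenever both arguments have coordinate
sum $1$. A profile $y$ is also viewed as the vector on $V$ that equals $y_i$ on $V_i$; thus
$\Pb z=M\alpha(z)$. The definition of a block expander gives
\begin{equation}\label{eq:basic}
\frac cn\le\pi_i(v)\le\frac Cn,\qquad \|P\|,\|\Pb\|\le C,\qquad
|\alpha(z)|\le\frac{C\sqrt{|\operatorname{supp}z|}}{n}\,\|z\|.
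\end{equation}

Let $K$ be the transition operator, $K\phi(x)=\E[\phi(X^1)\mid X^0=x]$. Since $F$ is affine in its
first argument, the error $\psi(x):=K\alpha(x)-H(\alpha(x))$ equals
\begin{equation}\label{eq:psi}
\psi_i(x)=\sum_{v\in V_i}\pi_i(v)\bigl[F(x_v,(Px)_v)-F(x_v,(\Pb x)_v)\bigr].
\end{equation}
By Cauchy--Schwarz, $|\psi|\le C\lambda$. Hoeffding's inequality then gives
\begin{equation}\label{eq:pseudo}
\Pr\bigl[\,|\alpha(X^{t+1})-H(\alpha(X^t))|>C\lambda\ \big|\ X^t\bigr]\le e^{-\Omega(n)}.
\end{equation}

Majority-type rules are forgetful, because some $y_\sigma$ is at least $1/k$. The Best-of-two
satisfies \eqref{eq:majtype} with $(\beta_1,\beta_2)=(1-1/k,0)$. For $h\ge3$, the $h$-Majority
rule satisfies it with $(0,1-1/k)$. Indeed, $\sigma$ is sampled at least twice with probability at
most $\binom h2y_\sigma^2$. If it wins otherwise, all samples are distinct, and then the winner is
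distributed as the first sample. This case has probability at most $y_\sigma(1-\|y\|^2)$.

\section{Concentration result for block expanders}\label{sec:conc}
For $g:\Omega\to\R$, let
\[
\Gamma g(x)=\sum_{v\in V}\max_{\sigma,\tau}\bigl(g(x^{v\to\sigma})-g(x^{v\to\tau})\bigr)^2,
\]
where $x^{v\to\sigma}$ is $x$ with the opinion of $v$ replaced by $\sigma$. A uniform bound on
$\Gamma g$ gives Gaussian concentration under every product measure (Lemma~\ref{lem:conc}).

\begin{theorem}[Main technical theorem]\label{thm:tech}
Let $F$ be forgetful, and let $(a^t)$ be a periodic orbit of $H$ with positive entries. There are
$\eta_0,C>0$ such that the following holds for $\lambda\le\eta_0$. Let $t\le n$, let $\psi_*$ be a
coordinate of $\psi$, and let $b^0,\dots,b^{t-1}\in\Delta^m$ satisfy $|b^s-a^s|\le\eta_0$. Then
there are functions $g_0,\dots,g_t:\Omega\to\R$ such that
\begin{enumerate}[label={\rm(P\arabic*)}]
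\item $\Gamma g_s(x)\le C\lambda^2/n$ for all $s$ and $x$;
\item $g_t(x)=\psi_*(x)$ whenever $|\alpha(x)-a^t|\le\eta_0$;
\item $|Kg_{s+1}(x)-g_s(x)|\le C\lambda|\alpha(x)-b^s|+e^{-\Omega(n)}$ whenever $s<t$ and
$|\alpha(x)-a^s|\le\eta_0$.
\end{enumerate}
\end{theorem}

\paragraph*{Idea of the proof.}
Up to a cutoff, $g_s$ is the conditional expectation of $\psi_*$ in the corrected process, which is
steered by the reference path $(b^s)$. The operator $P-\Pb$ contracts \emph{derivatives}, but
$\Gamma$ involves \emph{finite differences}. The discrepancy involves second differences, which in
turn involve higher ones. We control all orders at once. Cauchy's estimates bound them by the $L^2$
norm of a polynomial at a random complex point. For holomorphic functions, It\^o's formula for this
norm contains only first derivatives, so the smallness of $P-\Pb$ can be used directly.

\section{Induced dynamical system}\label{sec:induced}
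A sequence $(b^t)$ in $\Delta^m$ is a \emph{$\delta$-pseudo-orbit} if $|b^{t+1}-H(b^t)|\le\delta$
for all $t$. The next two propositions are proved in Section~\ref{sec:dyn}, and the last two in
Section~\ref{sec:specific}.

\begin{proposition}[Pseudo-orbits]\label{prop:pseudo}
\begin{enumerate}[label=(\roman*)]
\item Let $(a^t)$ be the orbit of a sink and let $\delta>0$. There is $\delta'>0$ such that every
$\delta'$-pseudo-orbit with $|b^0-a^0|\le\delta'$ satisfies $|b^t-a^t|\le\delta$ for all $t$.
\item Let $H$ be gradient-like and let $\eta>0$. There are $\delta''>0$ and $L_0$ such that every
$\delta''$-pseudo-orbit has at most $L_0$ terms at distance more than $\eta$ from the set of
periodic points.
\end{enumerate}
\end{proposition}

\begin{proposition}[Extinction of rare opinions]\label{prop:ext}
Let $F$ be majority-type and $M$ primitive.
\begin{enumerate}[label=(\roman*)]
\item For each periodic orbit $(a^t)$ there is $S\subseteq[k]$ such that every $a^t_i$ has support
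$S$. The rule restricts to a rule on $S$. The orbit is a sink, or is unstable, if and only if it is
so for the restricted rule. In particular, consensus points are sinks.
\item If $\eta$ and $\lambda$ are small enough, then for every $\sigma$, $T$ and $X^0$,
\[
\Pr\bigl[\alpha_{i\sigma}(X^t)\le\eta\text{ for all $i$ and all $t<T$, and $\sigma$ occurs in }X^T\bigr]
\le Cne^{-cT}.
\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Orbit convergence]\label{prop:grad}
Under the hypotheses of Theorem~\ref{thm:bo3} or Theorem~\ref{thm:bo2}, $H$ is gradient-like and
its periodic points have period at most two. If $M$ has positive eigenvalues, they are fixed points.
\end{proposition}

\begin{proposition}[Critical parameters are finite in number]\label{prop:generic}
Consider the Best-of-three with any $k$, or the Best-of-two with $k=2$. Let $M$ be primitive and
reversible with nonnegative eigenvalues. For all but finitely many $s\in(0,1)$, every periodic point
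of the system induced by $M_s=(1-s)I+sM$ is a sink or is unstable.
\end{proposition}

\section{Derivation of Theorems~\ref{thm:general}, \ref{thm:bo3} and~\ref{thm:bo2}}\label{sec:derive}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:pseudo}, for any prescribed tolerance we can choose $\lambda$ and then $c$ so that,
with probability $1-e^{-cn}$, the profiles form a pseudo-orbit with this tolerance up to time $e^{cn}$.

(ii) The orbit of the sink has positive distance from the consensus points. Take $\delta$ smaller
than this distance, start from $x$ with $|\alpha(x)-a^0|\le C/n$, and apply
Proposition~\ref{prop:pseudo}(i).

(i) Let $\Lambda$ be the finite set of periodic points. Say that the process \emph{follows}
$a\in\Lambda$ on $[s,s+T]$ if $|\alpha(X^{s+t})-H^t(a)|\le\eta$ for $0\le t\le T$. Choose $\eta$ and
$\lambda$ so small that Proposition~\ref{prop:ext}(ii) applies, and that Theorem~\ref{thm:escape}
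applies to each unstable orbit for the rule restricted to its support. We also require that $\eta$
be at most the constant $\delta'$ of each sink, and much smaller than the distances between points
of $\Lambda$. Decrease $\lambda$ so that the tolerance is at most $\min\{\eta,\delta''\}$.

Let $T=\lceil C\log n\rceil$ with $C$ large. For fixed $a$ and $s$, the probability that the process
follows $a$ on $[s,s+T]$ while $X^{s+T}$ contains an opinion outside the support of $a$ is at most
$n^{-2}$. Suppose that $a$ is unstable. Applying Theorem~\ref{thm:escape} at time $s+T$, we see that
the process follows $a$ on $[s,s+2T]$ with probability at most $2n^{-2}$. With probability
$1-O(n^{-2}\log n)$, none of these events occurs for any $a\in\Lambda$ and $s\le(L_0+1)(2T+2)$.

By Proposition~\ref{prop:pseudo}(ii), among the first $(L_0+1)(2T+2)$ times there are $2T+1$
consecutive ones at which the profile is within $\eta$ of $\Lambda$. Suppose that two consecutive
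profiles are within $\eta$ of $a,a'\in\Lambda$. Then $|a'-H(a)|\le C\eta$, so $a'=H(a)$. Hence the
process follows a single point on this interval, and this point must be a sink. If it is a consensus
point, all other opinions have disappeared. Otherwise Proposition~\ref{prop:pseudo}(i) keeps the
profile within $\delta$ of its orbit until time $e^{cn}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bo3} and~\ref{thm:bo2}]
Both rules are majority-type. Combine Theorem~\ref{thm:general} with Proposition~\ref{prop:grad}
and the fact that consensus points are sinks.
\end{proof}

\paragraph*{Optimality.}
Let $Z(x)$ be the degree-weighted fraction of opinion $1$. The columns of $P$ sum to at most $D$.
Coupling vertex by vertex therefore shows that $K$ multiplies Hamming--Lipschitz constants by at most
$C$. Hence $K^TZ$ is $C^{T+1}/n$-Lipschitz. For a majority-type rule it takes the values $0$ and $1$.
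If $T=\lfloor c\log n\rfloor$ with $c$ small, it follows that $K^TZ(x)\in[1/3,2/3]$ for some $x$.
Summing the variances of the martingale increments bounds the variance of $Z(X^T)$ by
$TC^{2T+2}/n=o(1)$. Thus $\Tcons(x)>c\log n$ with probability $1-o(1)$.

\section{Proof of the main technical theorem (Theorem~\ref{thm:tech})}\label{sec:tech}
Take the forgetfulness constant $\rho$ in $[1/2,1)$, and fix $R\ge2$ with
$\sqrt\rho+4/(R^2-1)\le1$. Let $\eps>0$ be a sufficiently small constant, and put
\[
\theta=\eps^3,\qquad \eta_0=\eps^4,\qquad y^t=Ma^t .
\]
Throughout this section, $\lambda\le\eps^4$.

\subsection{A seminorm built from subcubes}
Let $x,x'\in\Omega$ differ exactly on the set $T\subseteq V$. For $A\subseteq T$, let $x^A$ agree with
$x'$ on $A$ and with $x$ elsewhere. For $\phi:\Omega\to\R$, define
\[
\nabla_S\phi=\sum_{A\subseteq S}(-1)^{|S\setminus A|}\phi(x^A),\qquad
Q_\phi(x,x')=\sum_{\emptyset\ne S\subseteq T}\theta^{|S|}(\nabla_S\phi)^2 .
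\]
Since $|\nabla_S\phi|\le2^{|S|}\|\phi\|_\infty$, we have
\begin{equation}\label{eq:trivial}
Q_\phi(x,x')\le(1+4\theta)^{|T|}\|\phi\|_\infty^2 .
\end{equation}
The pair $(x,x')$ is \emph{$t$-admissible} if $|\alpha(x)-a^t|\le\eps^2$ and $|T|\le\eps^2n$. Let
$N_t(\phi)^2$ be the maximum of $Q_\phi$ over such pairs. Cover $V$ by $O(\eps^{-2})$ sets of size at
most $\eps^2n$, and keep only the terms with $|S|=1$. This gives a constant $C_\eps$ with
\begin{equation}\label{eq:gammaN}
\Gamma\phi(x)\le C_\eps N_t(\phi)^2\qquad\text{whenever }|\alpha(x)-a^t|\le\eps^2 .
\end{equation}

We regard $\phi$ as an element of $(\C^k)^{\otimes V}$. We use the fact that inequalities between
positive semidefinite Hermitian forms are preserved under tensor products.

\subsection{Two comparison lemmas}
Let $(W_v(s))_{v\in T}$ be independent complex Brownian motions started at $0$, normalized so that
$|W_v(s)|^2-s$ is a martingale, and each stopped on reaching modulus $R$. Put $Z_v=W_v(2R^2)$. The
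stopping time has mean $R^2$, so $\Pr[|Z_v|=R]\ge1/2$. The law of $Z_v$ is rotation invariant. Hence
its powers are orthogonal, and $\E|Z_v|^{2j}\ge R^{2j}/2$. Independently, let the $\xi_v$ be
independent and uniform on $\{-r_0,r_0\}$, where $r_0^2=\theta/\sqrt\rho$.

\begin{lemma}\label{lem:cauchy}
Let $f(\zeta,z)$ be a polynomial on $\C^T\times\C^T$ that is affine in each $\zeta_v$. If
$f(\mathbf1_A,\mathbf1_A)=\phi(x^A)$ for all $A\subseteq T$, then
$\phi(x)^2+Q_\phi(x,x')\le\E|f(\xi,Z)|^2$.
\end{lemma}
\begin{proof}
Both sides are tensor products over $v\in T$ of forms in $f$, so it suffices to treat one site. Write
$f=\sum_{i\le1,\,j\ge0}f_{ij}\zeta^iz^j$ and $m_{ij}=r_0^{2i}\E|Z|^{2j}$. Then
$\E|f(\xi,Z)|^2=\sum m_{ij}|f_{ij}|^2$, while $f(0,0)=f_{00}$ and
$f(1,1)-f(0,0)=\sum_{(i,j)\ne(0,0)}f_{ij}$. By Cauchy--Schwarz, the inequality
$|f(0,0)|^2+\theta|f(1,1)-f(0,0)|^2\le\E|f(\xi,Z)|^2$ follows from
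\[
\theta\sum_{(i,j)\ne(0,0)}\frac1{m_{ij}}
\le\theta\Bigl(r_0^{-2}+(1+r_0^{-2})\frac2{R^2-1}\Bigr)\le\sqrt\rho+\frac4{R^2-1}\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ito}
Let $\mathcal U$ be a subspace of $\C^N$, and let $G$ be a standard complex Gaussian vector in
$\mathcal U$. Let $\Psi:\C^T\to\Psi(0)+\mathcal U$ be a polynomial map with $\|D\Psi(z)\|\le L$
whenever $\max_v|z_v|\le R$. Then every polynomial $f:\C^N\to\C$ satisfies
\[
\E|f(\Psi(Z))|^2\le\E|f(\Psi(0)+\sqrt2RL\,G)|^2 .
\]
\end{lemma}
\begin{proof}
Put $u(w,s)=\E|f(w+L\sqrt s\,G)|^2$. For holomorphic $f$ we have
$\partial\bar\partial|f|^2=|\partial f|^2$ in each variable. Hence
$\partial_su=L^2\E\|Df|_{\mathcal U}\|^2$, where $Df$ is evaluated at $w+L\sqrt s\,G$. Since $\Psi$ is
also holomorphic, It\^o's formula shows that $u(\Psi(W(s)),2R^2-s)$ has drift
\[
\sum_{v\text{ not yet stopped}}\E_G\bigl|Df\cdot\partial_v\Psi\bigr|^2-L^2\E_G\|Df|_{\mathcal U}\|^2 .
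\]
This is nonpositive, because $\sum_v|Df\cdot\partial_v\Psi|^2=\|Df\circ D\Psi\|^2$. The process is
therefore a bounded supermartingale. Compare the times $0$ and $2R^2$.
\end{proof}

\subsection{The corrected process}
Fix $s$ and $b=b^s$. For $v\in V_i$ and $u\in(\C^k)^V$, define
\[
\omega_i(y)=\prod_{\sigma=1}^k\frac{y_\sigma}{y^s_{i\sigma}},\qquad
Y_v(u)=(Pu)_v+\omega_i\bigl((Pu)_v\bigr)\,\bigl(M(b-\alpha(u))\bigr)_i .
\]
The weight $\omega_i$ equals $1$ at $y_i^s$, and $0\le\omega_i(y)\le Cy_\sigma$ on $\Delta$ for every
$\sigma$. The second property gives $Y_v(x)\in\Delta$ for $x\in\Omega$ with $|\alpha(x)-a^s|\le\eps$.
For such $x$, let $\Kh_s(x,\cdot)$ be the product of the laws $F(x_v,Y_v(x))$. For all other $x$, let
$\Kh_s(x,\cdot)=K(x,\cdot)$. Thus $\Kh_s$ is a Markov kernel.

\begin{lemma}\label{lem:corr}
Let $(x,x')$ be $s$-admissible, and put $d=x'-x$ and $x+zd=(x_v+z_vd_v)_v$. Then:
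\begin{enumerate}[label=(\roman*)]
\item $|\Kh_s\alpha(x)-a^{s+1}|\le\rho|\alpha(x)-a^s|+C\eps^4$;
\item the map $z\mapsto Y(x+zd)$ has bounded entries and derivative of norm at most $C\eps^3$ on the
polydisc $\{z\in\C^T:\max_v|z_v|\le R\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u=x+zd$ with $z$ in the polydisc. The entries of $u$ and $Pu$ are bounded, and so are those of
$Y(u)$. By \eqref{eq:basic}, $|\alpha(u)-a^s|\le C\eps^2$. Hence
$\|Pu-y^s\|\le\lambda\|u\|+\|\Pb u-y^s\|\le C\eps^2\sqrt n$. Writing $\omega_v=\omega_i((Pu)_v)$, we
obtain
\begin{equation}\label{eq:omega}
\|1-\omega\|\le C\eps^2\sqrt n,\qquad |b-\alpha(u)|\le C\eps^2 .
\end{equation}

(i) At $u=x$ we have the identity
\[
Y_v(x)-y^s_i=((P-\Pb)x)_v+(1-\omega_v)(M(\alpha(x)-b))_i+(M(b-a^s))_i .
\]
Thus $\|Y(x)-y^s\|\le C\eps^4\sqrt n$, and $\Kh_s\alpha_i(x)=F(\alpha_i(x),y^s_i)+O(\eps^4)$.
Forgetfulness says that $F(\cdot,y_i^s)$ is $\rho$-Lipschitz on $\Delta$ in $\ell^1$. Finally,
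$F(a^s_i,y^s_i)=a_i^{s+1}$.

(ii) Let $w$ be supported on $T$. The derivative of $Y_v$ in the direction $w$ is
\[
((P-\Pb)w)_v+(1-\omega_v)(\Pb w)_v+\bigl(D\omega_i((Pu)_v)\,(Pw)_v\bigr)(M(b-\alpha(u)))_i .
\]
By \eqref{eq:basic}, $\max_v\|(\Pb w)_v\|\le C\eps\|w\|/\sqrt n$, and hence $\|Pw\|\le C\eps\|w\|$. By
\eqref{eq:omega}, the three terms have norms at most $\eps^4\|w\|$, $C\eps^3\|w\|$ and $C\eps^3\|w\|$.
\end{proof}

\subsection{The gradient estimate}
\begin{proposition}\label{prop:gradient}
Every $\phi:\Omega\to\R$ satisfies
$N_s(\Kh_s\phi)^2\le N_{s+1}(\phi)^2+e^{-\Omega(n)}\|\phi\|_\infty^2$.
\end{proposition}
\begin{proof}
Fix an $s$-admissible pair $(x,x')$, with $T$ and $d$ as above.

\emph{Step 1: reduction to one-site forms.}
Let $\tilde\phi$ be the multilinear extension of $\phi$ to $(\C^k)^V$. At a tuple of probability
vectors, it is the mean of $\phi$ under their product. Put
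\[
\Psi_\zeta(z)=\bigl(F(x_v+\zeta_vd_v,\,Y_v(x+zd))\bigr)_{v\in V},\qquad
f(\zeta,z)=\tilde\phi(\Psi_\zeta(z)).
\]
The polynomial $f$ is affine in each $\zeta_v$. Moreover $f(\mathbf1_A,\mathbf1_A)=\Kh_s\phi(x^A)$,
because $|\alpha(x^A)-a^s|\le C\eps^2\le\eps$. So Lemma~\ref{lem:cauchy} applies to $\Kh_s\phi$.

For fixed $\zeta=\xi$, Lemma~\ref{lem:corr}(ii) allows us to apply Lemma~\ref{lem:ito} with
$L=C\eps^3$. Here $\mathcal U$ is the space of vectors each of whose blocks has coordinate sum zero,
so the blocks $G_v$ are independent. With $p_v=F(x_v,Y_v(x))$ and $p'_v=F(x'_v,Y_v(x))$, we get
\[
(\Kh_s\phi(x))^2+Q_{\Kh_s\phi}(x,x')\le
\E\Bigl|\tilde\phi\Bigl(\bigl(p_v+\xi_v(p'_v-p_v)+\sqrt2RL\,G_v\bigr)_{v}\Bigr)\Bigr|^2 .
\]
For $v\notin T$ we have $p_v'=p_v$, so the term with $\xi_v$ is absent. By independence, the right side
equals $\bigl(\bigotimes_v(\mathcal A_v+\mathcal B_v)\bigr)(\phi)$, where for $g\in\C^k$
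\[
\mathcal A_v(g)=|g\cdot p_v|^2,\qquad
\mathcal B_v(g)=r_0^2\,|g\cdot(p'_v-p_v)|^2+2R^2L^2\min_{z\in\C}\sum_\sigma|g(\sigma)-z|^2 .
\]
The term $(\bigotimes_v\mathcal A_v)(\phi)$ is exactly $(\Kh_s\phi(x))^2$. Cancelling it gives
\begin{equation}\label{eq:tensor}
Q_{\Kh_s\phi}(x,x')\le\sum_{\emptyset\ne S\subseteq V}
\Bigl(\bigotimes_{v\in S}\mathcal B_v\otimes\bigotimes_{v\notin S}\mathcal A_v\Bigr)(\phi).
\end{equation}

\emph{Step 2: a random pair.}
Put $\varsigma=(1-\rho)\eps^2/2$. Independently for each $v$, let $(X_v,X''_v)$ be a maximal coupling of
$p_v$ and $p'_v$, and let $U_v$ be an independent uniform opinion. Independently of these, set
$X'_v=U_v$ with probability $\varsigma$, and $X'_v=X''_v$ otherwise. We have $\Pr[X_v\ne X''_v]\le\rho$,
and this probability is zero for $v\notin T$. Jensen's inequality and Cauchy--Schwarz give
\[
\mathcal A_v(g)\le\E|g(X_v)|^2,\qquad
\mathcal B_v(g)\le\theta\sqrt\rho\,\E|g(X''_v)-g(X_v)|^2+2kR^2L^2\E|g(U_v)-g(X_v)|^2 .
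\]
For small $\eps$ we have $\sqrt\rho\le1-\varsigma$ and $2kR^2L^2\le C\eps^6\le\theta\varsigma$. Hence
$\mathcal B_v(g)\le\theta\E|g(X'_v)-g(X_v)|^2$. Substituting into \eqref{eq:tensor} yields
\begin{equation}\label{eq:pair}
Q_{\Kh_s\phi}(x,x')\le\E Q_\phi(X,X').
\end{equation}

\emph{Step 3: the new pair is admissible.}
The Hamming distance $\mathsf d$ between $X$ and $X'$ is a sum of independent indicators, with
$\E\mathsf d\le\rho|T|+\varsigma n\le\frac{1+\rho}2\eps^2n$. Also $X$ has law $\Kh_s(x,\cdot)$. By
Lemma~\ref{lem:corr}(i) and Hoeffding's inequality, $(X,X')$ fails to be $(s+1)$-admissible with
probability at most $Ce^{-c\eps^4n}$. On the other hand,
\[
\E(1+4\theta)^{2\mathsf d}\le\exp(24\theta\E\mathsf d)\le\exp(24\eps^5n).
\]
By \eqref{eq:trivial} and Cauchy--Schwarz, inadmissible pairs contribute at most
$C\exp(12\eps^5n-c\eps^4n/2)\|\phi\|_\infty^2$ to \eqref{eq:pair}. For small $\eps$ this is
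$e^{-\Omega(n)}\|\phi\|_\infty^2$.
\end{proof}

\subsection{Construction of the functions $g_s$}
We now fix $\eps$, and allow constants to depend on it. Let $\phi_t=\psi_*$ and
$\phi_s=\Kh_s\phi_{s+1}$ for $s<t$. Then $\|\phi_s\|_\infty\le C\lambda$ for all $s$.

Formula \eqref{eq:psi} extends $\psi$ to a polynomial on $(\C^k)^V$. At a point $u$ with bounded entries,
the derivative of $\psi_i$ in the direction $w$ is the $\pi_i$-average of
\begin{align*}
&\bigl[D_1F(u_v,(Pu)_v)-D_1F(u_v,(\Pb u)_v)\bigr]w_v+D_2F(u_v,(Pu)_v)\,((P-\Pb)w)_v\\
&\qquad+\bigl[D_2F(u_v,(Pu)_v)-D_2F(u_v,(\Pb u)_v)\bigr](\Pb w)_v .
\end{align*}
Since $\|(P-\Pb)u\|\le C\lambda\sqrt n$, this average is $O(\lambda\|w\|/\sqrt n)$ by Cauchy--Schwarz.
Apply Lemma~\ref{lem:cauchy} to $f(\zeta,z)=\psi_*(x+zd)$, and then Lemma~\ref{lem:ito} with $N=1$ and
the identity polynomial. This gives $N_t(\phi_t)^2\le C\lambda^2/n$. As $t\le n$,
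Proposition~\ref{prop:gradient} now gives $N_s(\phi_s)^2\le C\lambda^2/n$ for all $s\le t$.

Let $\chi:\R\to[0,1]$ be $4$-Lipschitz, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Define
\[
\chi_s(x)=\chi\bigl(|\alpha(x)-a^s|/\eps^2\bigr),\qquad g_s=\chi_s\phi_s .
\]
Property (P2) is immediate. If $|\alpha(x)-a^s|>\eps^2$, then $\Gamma g_s(x)=0$. Otherwise, by
\eqref{eq:gammaN},
\[
\Gamma g_s(x)\le2\Gamma\phi_s(x)+2\|\phi_s\|_\infty^2\Gamma\chi_s(x)\le C\lambda^2/n .
\]
This proves (P1).

For (P3), let $|\alpha(x)-a^s|\le\eps^4$. Then $g_s(x)=\Kh_s\phi_{s+1}(x)$. By Lemma~\ref{lem:corr}(i) and
Hoeffding's inequality, $\chi_{s+1}=1$ with probability $1-e^{-\Omega(n)}$ under $\Kh_s(x,\cdot)$. Hence
$|g_s(x)-\Kh_sg_{s+1}(x)|\le e^{-\Omega(n)}$. The marginals of $K(x,\cdot)$ and $\Kh_s(x,\cdot)$ differ by at
most $C|\alpha(x)-b^s|$ at each vertex. So (P1) and Lemma~\ref{lem:conc}(iii) give
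$|Kg_{s+1}(x)-\Kh_sg_{s+1}(x)|\le C\lambda|\alpha(x)-b^s|$. This completes the proof of
Theorem~\ref{thm:tech}. \qed

\section{Proof of the escape result (Theorem~\ref{thm:escape})}\label{sec:escape}
Let $\eta,\lambda\le\eta_0$ and $\gamma\le1/4$ be small constants, to be chosen at the end. Suppose that the
event in the theorem has probability greater than $e^{-\gamma^2T/4}$. We derive a contradiction when
$T\ge C\log n$.

\paragraph*{Choosing a starting time.}
Let $\nu$ be the law of $(X^0,\dots,X^T)$ conditioned on this event. It is a time-inhomogeneous Markov chain.
Let $\kappa_t(x)$ be the relative entropy of its transition law at time $t$ with respect to $K(x,\cdot)$, and
put $\kappa_t=0$ for $t\ge T$. By the chain rule, $\sum_t\E_\nu\kappa_t(X^t)<\gamma^2T/4$. Averaging over
$s\le T/2$, we find $s$ with
\[
\E_\nu\sum_{j\ge0}(j+1)^{-2}\kappa_{s+j}(X^{s+j})\le\gamma^2 .
\]
The same bound holds conditionally on some value $X^s=x$. We condition on this value, shift time by $s$, and
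keep the name $\nu$. Now $X^0=x$ is deterministic, and for $t\le T/2$,
\begin{equation}\label{eq:entropy}
|\alpha(X^t)-a^t|\le\eta\quad\nu\text{-almost surely},\qquad
\E_\nu\kappa_t(X^t)\le\gamma^2(t+1)^2 .
\end{equation}
Write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. Put $b^t=\E_\nu\alpha(X^t)$ and
$Z_t=\sqrt n\,(\alpha(X^t)-b^t)$. Note that $|b^t-a^t|\le\eta$.

\paragraph*{Fluctuations of the error.}
Apply Theorem~\ref{thm:tech} with these $b^s$. By (P2), $\nu$-almost surely,
\[
\psi_*(X^t)-g_0(x)=\sum_{s<t}\bigl[g_{s+1}(X^{s+1})-Kg_{s+1}(X^s)\bigr]
+\sum_{s<t}\bigl[Kg_{s+1}(X^s)-g_s(X^s)\bigr].
\]
By (P1), Lemma~\ref{lem:conc}(ii) and \eqref{eq:entropy}, the $s$-th term of the first sum has norm at most
$C\lambda(s+1)/\sqrt n$. The second sum is bounded by (P3). Since centering minimizes the $L^2$ norm,
\begin{equation}\label{eq:fluct}
\sqrt n\,\|\psi(X^t)-\E_\nu\psi(X^t)\|_\nu\le C\lambda\sum_{s<t}\bigl(s+1+\|Z_s\|_\nu\bigr).
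\end{equation}

\paragraph*{A linear recursion.}
Let $J_t=DH(a^t)$, and define
\[
\delta_t=\E_\nu[\alpha(X^{t+1})\mid X^t]-K\alpha(X^t),\qquad
\Xi_{t+1}=\sqrt n\,\bigl(\alpha(X^{t+1})-\E_\nu[\alpha(X^{t+1})\mid X^t]\bigr).
\]
Each coordinate of $\alpha$ has $\Gamma\le C/n$. So Lemma~\ref{lem:conc}(ii) gives
$\sqrt n\|\delta_t\|_\nu\le C\gamma(t+1)$ and $\|\Xi_{t+1}\|_\nu\le C(t+1)$. Centering the identity
$\alpha(X^{t+1})=H(\alpha(X^t))+\psi(X^t)+\delta_t+\Xi_{t+1}/\sqrt n$ yields
\[
Z_{t+1}=J_tZ_t+W_t+\Xi_{t+1},
\]
where $W_t$ is a function of $X^t$. The map $H-J_t$ is $C\eta$-Lipschitz within distance $\eta$ of $a^t$.
Together with \eqref{eq:fluct}, this gives
\begin{equation}\label{eq:W}
\|W_t\|_\nu\le C\eta\|Z_t\|_\nu+C\lambda\sum_{s<t}\bigl(s+1+\|Z_s\|_\nu\bigr)+C\gamma(t+1).
\end{equation}

Let $\ell$ be the period. Split the tangent space as $E^+_t\oplus E^-_t$, according to whether the eigenvalues
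of $J_{t+\ell-1}\cdots J_t$ have modulus greater than $1$ or not. Then $E^+_t\ne0$ and
$J_tE_t^\pm\subseteq E_{t+1}^\pm$. There are constants $1<\mu_0<\mu_1<\mu_2$ and Euclidean norms on these
spaces, periodic in $t$, with the following property: $J_t$ expands $E_t^+$ by at least $\mu_2$, and has norm
at most $\mu_0$ on $E_t^-$. These are the usual adapted norms, obtained as geometrically weighted sums of
squared norms of backward and forward iterates, respectively.

Let $U_t$ and $S_t$ be the $L^2(\nu)$ norms of the components of $Z_t$ in $E_t^+$ and $E_t^-$. Since
$\Xi_{t+1}$ is orthogonal to all functions of $X^t$,
\begin{equation}\label{eq:rec}
U_{t+1}\ge\mu_2U_t-C\|W_t\|_\nu,\qquad S_{t+1}\le\mu_0S_t+C\|W_t\|_\nu+C(t+1).
\end{equation}

\paragraph*{The first step.}
We have $U_0=S_0=0$ and $S_1\le C$. We claim that $U_1\ge c$. Choose a linear functional
$l(a)=\sum_il_i\cdot a_i$ that vanishes on $E_1^-$ but not on the whole tangent space. Some $l_i$ is then
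nonconstant as a function on $[k]$.

Put $y^0=Ma^0$. By forgetfulness, the supports of the laws $F(e_\tau,y^0_i)$, $\tau\in[k]$, intersect pairwise.
They cover $[k]$, since $a^1_i$ is a mixture of these laws and is positive. Hence $l_i$ has positive variance
under $F(e_\tau,y^0_i)$ for some $\tau$. At least $cn$ vertices of $V_i$ hold opinion $\tau$ in $x$. Moreover,
$\|Px-y^0\|\le C(\eta+\lambda)\sqrt n$. For small $\eta$ and $\lambda$, it follows that $l_i(X_v^1)$ has
variance at least $c$ under $K(x,\cdot)$ for at least $cn$ vertices $v\in V_i$.

Thus, under $K(x,\cdot)$, the variable $\sqrt n\,l(\alpha(X^1))$ has variance at least $c$ and is a sum of
independent terms of size $O(n^{-1/2})$. By the Berry--Esseen theorem, there is a constant $c_0>0$ such that
it lies in any given interval of length $c_0$ with probability at most $1/4$. By Pinsker's inequality and
$\kappa_0(x)\le\gamma^2$, this probability is at most $1/2$ under $\nu$. Its $\nu$-variance is therefore at
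least $c_0^2/8$, which proves the claim.

\paragraph*{Geometric growth.}
We show by induction that $U_t\ge\mu_1U_{t-1}$ and $S_t\le AU_t$ for $1\le t\le T/2$, where $A$ is a large
constant. The case $t=1$ was just proved. Assume the statement up to time $t$. Then $U_t\ge c\mu_1^{t-1}$, so
$(t+1)^2\le CU_t$, and also $\sum_{s<t}U_s\le CU_t$. Here $C$ does not depend on $A$. By \eqref{eq:W} and
\eqref{eq:rec},
\[
U_{t+1}\ge(\mu_2-\epsilon')U_t,\qquad S_{t+1}\le(\mu_0A+C+\epsilon')U_t,\qquad
\epsilon':=C\bigl((1+A)(\eta+\lambda)+\gamma\bigr).
\]
First choose $A$ with $(\mu_1-\mu_0)A\ge C+1$. Then choose $\eta,\lambda,\gamma$ with
$\epsilon'\le\min\{1,\mu_2-\mu_1\}$. The induction step follows.

We conclude that $c\mu_1^{\lfloor T/2\rfloor-1}\le U_{\lfloor T/2\rfloor}\le C\sqrt n$. This is false for
$T\ge C\log n$ with $C$ large. \qed

\section{Proofs of general results on dynamical systems}\label{sec:dyn}
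\begin{proof}[Proof of Proposition~\ref{prop:pseudo}]
(i) In adapted norms, periodic in $t$, the map $H$ contracts distances to $a^t$ by a fixed factor less than $1$
on a small ball. Sufficiently small perturbations therefore map a small ball around $a^t$ into the ball of the
same radius around $a^{t+1}$.

(ii) Let $\Lambda$ be the set of periodic points. By compactness, $\cE(a)-\cE(H(a))\ge\kappa>0$ at distance at
least $\eta$ from $\Lambda$. Surround the values in $\cE(\Lambda)$ by open intervals whose union $I$ has length at
most $\kappa/4$. Let $\tilde\cE(a)$ be the length of $[\min\cE,\cE(a)]\setminus I$.

Since $\cE$ is constant on periodic orbits, there is $\eta_1>0$ with the following property. If $b$ is within
$\eta_1$ of $\Lambda$ and $|b'-H(b)|\le\eta_1$, then $\cE(b)$ and $\cE(b')$ lie in the same interval, so
$\tilde\cE(b')=\tilde\cE(b)$. By compactness and uniform continuity, we can choose $\delta''\le\eta_1$ so that a
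step of a $\delta''$-pseudo-orbit from any other point decreases $\cE$. We can also ensure that the decrease is at
least $\kappa/2$ from points at distance more than $\eta$ from $\Lambda$. Thus the bounded function $\tilde\cE$
never increases, and it drops by at least $\kappa/4$ after each such point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
(i) By the lower bound in \eqref{eq:majtype} and primitivity, an opinion that occurs somewhere in the orbit occurs
in every community at all large times. By periodicity, it does so at all times. This defines $S$. By the upper
bound, the face of profiles supported on $S$ is invariant, so the Jacobians $J_t$ are block triangular.

Let $v$ be a tangent vector with $v_{i\sigma}\ge0$ for all $i$ and all $\sigma\notin S$. Then
$a^t+\epsilon v\in\Delta^m$ for small $\epsilon>0$. Differentiating \eqref{eq:majtype} gives
\[
0\le(J_tv)_{i\sigma}\le\beta_1v_{i\sigma}+\beta_2(Mv)_{i\sigma}\qquad(\sigma\notin S).
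\]
Hence the block transverse to the face has $\ell^\infty$ operator norm at most $\beta_1+\beta_2<1$. It does not
affect the classification of the orbit.

(ii) Let $\pi$ be the stationary distribution of $P$. Let $z$ be the indicator of the vertices holding $\sigma$ in
$x$, and put $Z(x)=\sum_v\pi(v)z_v$. By \eqref{eq:basic}, $\|z\|^2\le CnZ$ and
$\|Pz\|\le(\lambda+C\sqrt Z)\|z\|$. Using \eqref{eq:majtype} and $\pi P=\pi$, we get
\[
KZ(x)\le(\beta_1+\beta_2)Z+\frac Cn\|Pz\|^2\le\bigl(\beta_1+\beta_2+C(\lambda^2+Z)\bigr)Z .
\]
This is at most $e^{-c}Z$ when $Z\le\eta$ and $\eta,\lambda$ are small. Hence
$\E[Z(X^T);\,Z(X^t)\le\eta\text{ for all }t<T]\le e^{-cT}$. Since $Z>0$ implies $Z\ge1/(Dn)$, Markov's inequality
finishes the proof.
\end{proof}

\section{Best-of-three and Best-of-two voting processes}\label{sec:specific}
Let $w_i$ be the reversing weights of $M$, and put $\langle a,b\rangle=\sum_iw_i\,a_i\cdot b_i$. Then $M$ is
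self-adjoint for this inner product. We use the fact that a bounded algebraic subset of $\C^N$ is finite.

\subsection{Orbit convergence}
\begin{proof}[Proof of Proposition~\ref{prop:grad} for the Best-of-three]
The rule depends only on $y$, and $F=\nabla\Phi$ for
\[
\Phi(y)=\tfrac12\|y\|^2+\tfrac13\sum_\sigma y_\sigma^3-\tfrac14\|y\|^4 .
\]
The Hessian is
\begin{equation}\label{eq:hess}
DF(y)=(1-\|y\|^2)I+2\bigl(\diag(y)-yy^\top\bigr).
\end{equation}
It is positive definite on $\Delta$ except at the vertices, so $\Phi$ is strictly convex on $\Delta$. Write
$\Phi_w(y)=\sum_iw_i\Phi(y_i)$ and
\[
\cE(a)=\langle H(a),Ma\rangle-\Phi_w(Ma)-\Phi_w(MH(a)).
\]
For $a^t=H^t(a)$ and $y^t=Ma^t$, self-adjointness gives
\[
\cE(a^0)-\cE(a^1)=\Phi_w(y^2)-\Phi_w(y^0)-\langle a^1,y^2-y^0\rangle .
\]
Since $a^1_i=\nabla\Phi(y^0_i)$, this is nonnegative, and it vanishes only if $y^2=y^0$. As $M$ is invertible, this
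means $H^2(a)=a$. For such a point, convexity also gives
\[
0\le\langle a^1-a^0,\,y^0-y^1\rangle=-\langle a^1-a^0,\,M(a^1-a^0)\rangle .
\]
So $a^1=a^0$ if $M$ has positive eigenvalues.

It remains to prove finiteness. If $H^2(a)=a$, then $(a,H(a))$ is a fixed point for the invertible stochastic
matrix $\left(\begin{smallmatrix}0&M\\M&0\end{smallmatrix}\right)$. It thus suffices to show that, for any invertible
matrix $M$, the complex solutions of
\[
\sum_\sigma y_{i\sigma}=1,\qquad y_{i\sigma}(y_{i\sigma}-z_i)=(M^{-1}y)_{i\sigma},\qquad
z_i=\sum_\sigma y_{i\sigma}^2-1
\]
are bounded in terms of $\|M^{-1}\|$. Let $R=\max|y_{i\sigma}|$ be attained in row $i$. Each entry of this row is
within $C\sqrt R$ of $0$ or of $z_i$. If $R$ is large, the maximal entry must be of the second kind, so
$|z_i|\ge R-C\sqrt R$. Summing the row gives $1=jz_i+O(\sqrt R)$ for an integer $j\ge1$. This is impossible for
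large $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad} for the Best-of-two]
Use the coordinates $x_i=a_{i1}-a_{i2}\in[-1,1]$, and put $y=Mx$. The induced system is
\[
x_i'=y_i+\frac{1-y_i^2}2x_i=x_i+\frac{1+y_i^2}2\bigl(g(y_i)-x_i\bigr),\qquad g(y)=\frac{2y}{1+y^2}.
\]
The function $g$ is an increasing bijection of $[-1,1]$. Let $G$ be an antiderivative of $g^{-1}$, and put
$\cE(x)=\sum_iw_iG(x_i)-\frac12\langle x,Mx\rangle$. Since $M$ is positive definite,
\[
\cE(x')-\cE(x)\le\sum_iw_i\bigl[(G(x'_i)-y_ix'_i)-(G(x_i)-y_ix_i)\bigr].
\]
The point $x_i'$ lies between $x_i$ and the minimizer $g(y_i)$ of the strictly convex function $G(z)-y_iz$. Hence
the right side is negative unless $x'=x$.

Complex fixed points satisfy $x_i(1+y_i^2)=2y_i$, which forces $\min\{|x_i|,|y_i|\}\le2$. Therefore
$c\|x\|^2\le|\sum_iw_i\bar x_iy_i|\le C\|x\|$. The set of complex fixed points is thus bounded, and hence finite.
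\end{proof}

\subsection{Critical parameters}
\begin{proof}[Proof of Proposition~\ref{prop:generic}]
For $s\in(0,1)$, the matrix $M_s$ has positive eigenvalues, so all periodic points are fixed. The spectral radius of
the Jacobian is itself an eigenvalue. For the Best-of-three, this is because the Jacobian is a product of two
positive semidefinite operators. For the Best-of-two, it is because the Jacobian has nonnegative entries. It
therefore suffices to show that the set
\[
\Sigma=\{s\in\C:\text{some complex fixed point for $M_s$ has $1$ as an eigenvalue of its Jacobian}\}
\]
is finite. By Chevalley's theorem, $\Sigma$ is constructible, so it is finite or cofinite.

At $s=0$ the communities decouple. For the Best-of-three, each row of a complex fixed point satisfies
$y_\sigma(y_\sigma-\sum_\tau y_\tau^2)=0$ and $\sum_\sigma y_\sigma=1$. It is thus uniform on some $j\ge1$ opinions,
and by \eqref{eq:hess} the eigenvalues are among $1\pm1/j$. For the Best-of-two, $x_i\in\{0,\pm1\}$ and the
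eigenvalues are among $3/2$ and $0$. Hence $0\notin\Sigma$. The bounds on complex fixed points proved above are
uniform for complex $s$ near $0$. By compactness, $\Sigma$ misses a neighborhood of $0$, so it is finite.
\end{proof}

\subsection{One and two communities}
\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Take $m=1$. If the nontrivial eigenvalues lie in $[-\lambda,\lambda]$, then $\|P-\Pb\|\le\sqrt D\lambda$. The
Best-of-two has the same induced system as the Best-of-three, so consider $h$-Majority. Let $a_\sigma$ be a largest
entry of $a$, and let $a_\tau>0$. The expected relative drift lemma of d'Amore et al.~\cite{DRSSV26} states that
\[
\frac{H_\sigma(a)}{H_\tau(a)}-1\ge\Bigl(\frac{a_\sigma}{a_\tau}-1\Bigr)
\Bigl(1+\frac{\min\{h^2a_\sigma,1\}}{80}\Bigr).
\]
Hence $H_\tau(a)\le H_\sigma(a)a_\tau/a_\sigma$, strictly if $a_\tau<a_\sigma$. Summing over $\tau$ shows that the
largest entry strictly increases unless $a$ is uniform on its support. So $H$ is gradient-like, with
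$\cE(a)=-\max_\sigma a_\sigma$.

At a uniform point whose support contains $\sigma\ne\tau$, the vector $e_\sigma-e_\tau$ is an eigenvector by symmetry.
Differentiating the displayed inequality in this direction shows that its eigenvalue exceeds $1$. Now apply
Theorem~\ref{thm:general}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
By Lemma~\ref{lem:sbm}, the case $r=1$ follows from Corollary~\ref{cor:exp}. For $r<1$, the graph is a block expander
for $M=\frac1{1+r}\left(\begin{smallmatrix}1&r\\r&1\end{smallmatrix}\right)$, whose eigenvalues are $1$ and
$u=\frac{1-r}{1+r}>0$. All periodic points are therefore fixed.

The fixed points with two opinions were computed in~\cite[Sections 4, 7.4 and 10]{SS19}. Above the stated threshold,
the only non-consensus ones are the balanced point, which has the eigenvalue $3/2$, and possibly a symmetric pair of
polarized points. The pair has eigenvalues $3(1-u)$ and $3(1/u-1)$ for the Best-of-three, and $2-2u$ and $(1-u^2)/u$
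for the Best-of-two. It is unstable above the threshold. Below the threshold it exists and consists of sinks. By
Proposition~\ref{prop:ext}(i), these conclusions persist when $k>2$.

It remains to show that, for the Best-of-three with $r>1/7$, every fixed point $a$ with at least three opinions is
unstable. Put $y=Ma$, $N_i=\|y_i\|^2$ and $\gamma=r/(1-r)>1/6$. For $\sigma$ in the support, let
$t_\sigma=y_{2\sigma}/y_{1\sigma}$. The fixed-point equations read
\[
y_{1\sigma}=N_1+\gamma(1-t_\sigma),\qquad y_{2\sigma}=N_2+\gamma(1-1/t_\sigma).
\]
Thus $t_\sigma$ determines $(y_{1\sigma},y_{2\sigma})$, and it is a root of
$\gamma t^3-(N_1+\gamma)t^2+(N_2+\gamma)t-\gamma$.

Suppose that the $t_\sigma$ are distinct. Then there are exactly three of them, with sum $(N_1+\gamma)/\gamma$. Hence
$1=\sum_\sigma y_{1\sigma}=2(N_1+\gamma)\ge2(1/3+\gamma)>1$, a contradiction.

So $t_\sigma=t_\tau$ for some $\sigma\ne\tau$. By \eqref{eq:hess}, the Jacobian acts on the vectors
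$(v_i(e_\sigma-e_\tau))_{i=1,2}$ as the positive matrix $\diag(1-N_i+2y_{i\sigma})M$. This matrix strictly increases
both entries of the positive vector $(a_{i\sigma})_i$, because $a_{i\sigma}=(1-N_i+y_{i\sigma})y_{i\sigma}$. Its spectral
radius therefore exceeds $1$. Theorems~\ref{thm:bo3} and~\ref{thm:bo2} complete the proof.
\end{proof}

\section{Concluding remark}
On block expanders, the worst-case consensus time of the Best-of-three is decided by finitely many periodic points of
its induced system, apart from the critical case. This answers the question of~\cite{SS19} on sparse graphs for both
rules, and their question on more communities and opinions for the Best-of-three.

Several questions remain. The numbers of opinions and communities are fixed, and we have not made the dependence of
$\lambda$ on them or on $M$ explicit. In particular, the results do not cover small degrees such as $3$. For the
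Best-of-two with at least three opinions and several communities, we do not know whether $H$ is gradient-like, so the
upper bound of Theorem~\ref{thm:general} is conditional there. Finally, Theorem~\ref{thm:escape} does not cover rules
that are not forgetful, such as the undecided-state dynamics.

\appendix
\section{Tools}
\begin{lemma}\label{lem:conc}
Let $g:\Omega\to\R$ satisfy $\Gamma g\le\upsilon$ everywhere, and let $p=\bigotimes_vp_v$ be a product measure.
\begin{enumerate}[label=(\roman*)]
\item $p(|g-\E_pg|>u)\le2\exp(-u^2/(2\upsilon))$ for all $u>0$.
\item If $\nu$ has relative entropy $\kappa$ with respect to $p$, then
$\E_\nu(g-\E_pg)^2\le C\upsilon(1+\kappa)$ and $|\E_\nu g-\E_pg|\le C\sqrt{\upsilon\kappa}$.
\item If $p'$ is another product measure, then
$|\E_pg-\E_{p'}g|\le\bigl(\upsilon\sum_v\|p_v-p'_v\|_1^2\bigr)^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is~\cite[Theorem 6.7]{BLM13}, applied to $g$ and $-g$. For $\bar g=g-\E_pg$, it implies
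$\E_pe^{\bar g^2/(C\upsilon)}\le2$ and $\E_pe^{s\bar g}\le e^{Cs^2\upsilon}$ for all real $s$. Part (ii) follows from
the entropy inequality $\E_\nu f\le\kappa+\log\E_pe^f$, optimizing over $s$ for the second bound. For (iii),
interpolate the marginals linearly. The derivative of the mean is at most
$\E\sum_v\|p_v-p'_v\|_1\max_{\sigma,\tau}|g(X^{v\to\sigma})-g(X^{v\to\tau})|$. Apply Cauchy--Schwarz to the sum.
\end{proof}

\begin{lemma}[Stochastic block models]\label{lem:sbm}
Fix proportions $\nu_i>0$ and a symmetric nonnegative matrix $B$ with no zero row. Let $|V_i|=(\nu_i+o(1))n$, and
join each pair in $V_i\times V_j$ independently with probability $pB_{ij}\le1$. Put
$M_{ij}=B_{ij}\nu_j/\sum_lB_{il}\nu_l$, which is reversible. There is $D$ with the following property. For every
$\lambda>0$ there is $C$ such that, if $p\ge C\log n/n$, the graph is an $(M,D,\lambda)$-block expander with
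probability $1-o(1)$.
\end{lemma}
\begin{proof}
Fix $\delta>0$, take $C$ large, and let $A$ be the adjacency matrix. With probability $1-o(1)$, the Chernoff bound
gives $\deg(v)=(1\pm\delta)np\sum_lB_{il}\nu_l$ for all $i$ and $v\in V_i$. The matrix Bernstein
inequality~\cite{Tro12} gives $\|A-\E A\|=O(\sqrt{np\log n})\le\delta np$. Off the diagonal, the entries of both
$\diag(\deg)^{-1}\E A$ and $\Pb$ on $V_i\times V_j$ equal $(1+O(\delta))B_{ij}/(n\sum_lB_{il}\nu_l)$. The diagonal
entries are $O(1/n)$. Hence $\|P-\Pb\|=O(\delta)$.
\end{proof}

\end{document}
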